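\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\arith}{L_{\mathrm{AP}}}

\begin{document}

\title[Progressions and dimension bounds by averaging]{Short proofs by averaging: Arithmetic progressions in Cantor sets and dimension bounds for the potential game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broderick, Fishman, and Simmons used a variant of Schmidt's game, the potential game, to estimate:
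\begin{itemize}
\item the length of the longest arithmetic progression in the middle-$\epsilon$ Cantor set;
\item the same length for the set $F_n$ of numbers with partial quotients at most $n$.
\end{itemize}
We give a short proof of their theorem that uses no games, measures, or dimensions. For $F_n$ an explicit formula improves their lower bound from order $n/\log n$ to order $n$, the order they predicted. Separately, we give a short proof of the general dimension bound for potential winning sets on which their argument rests.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We start from three questions studied by Broderick, Fishman, and Simmons \cite{BFS}.

\begin{question}\label{q1}
For $0<\epsilon<1$, remove from $[0,1]$ the open middle interval of proportion $\epsilon$, do the same to both remaining intervals, and continue forever. How long can an arithmetic progression in the resulting Cantor set $M_\epsilon$ be?
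\end{question}

\begin{question}\label{q2}
Let $F_n$ consist of the irrationals $[0;a_1,a_2,\ldots]$ such that $a_r\leq n$ for every $r$. How long can an arithmetic progression in $F_n$ be?
\end{question}

\begin{question}\label{q3}
If a set is winning for the potential game with given parameters, how large must its intersection with a regular fractal be?
\end{question}

In \cite{BFS} the lower bounds for the first two questions are deduced from an answer to the third. One finds winning strategies for $M_\epsilon$ and $F_n$, combines the strategies for many translates, and applies a dimension theorem to see that the translates have a common point. Most of the work lies in the dimension theorem.

We will see that the questions are easier when taken separately. For Question \ref{q1} it is enough to give each interval in the construction of $M_\epsilon$ a weight, and to pass repeatedly to the lighter of the two subintervals. For Question \ref{q2} a long progression can be written down. For Question \ref{q3} we turn the deleted sets into a measure, and repeatedly keep the lighter half of a family of disjoint balls. The only outside results we use are textbook facts on rational approximation and K\H{o}nig's lemma.

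\section{Main results}

Write $\arith(S)$ for the largest number of terms of a nonconstant arithmetic progression in $S$. A progression with $k$ terms corresponds to a common point of $k$ translates of $S$. On the heuristic that codimensions add under intersection, it is predicted in \cite[\S2]{BFS} that $\arith(M_\epsilon)$ has order $1/\epsilon$ and that $\arith(F_n)$ has order $n$. The first main theorem of that paper, \cite[Theorem 2.1]{BFS}, says that for small $\epsilon$ and large $n$,
\[
\frac{1/\epsilon}{\log(1/\epsilon)}\lesssim\arith(M_\epsilon)\leq\frac1\epsilon+1,
\qquad
\frac n{\log n}\lesssim\arith(F_n)\lesssim n^2,
\]
where $\lesssim$ denotes inequality up to a constant factor. We prove it in the following stronger form.

\begin{theorem}\label{theoremAP}
For all $0<\epsilon\leq1/100$ and all $n\geq2$,
\begin{align}
\label{AP1}
\left\lfloor\frac{1/\epsilon}{24\log_2(1/\epsilon)}\right\rfloor&\leq\arith(M_\epsilon)\leq\frac1\epsilon+1,\\
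\label{AP2}
\left\lfloor\frac{n+1}3\right\rfloor&\leq\arith(F_n)\leq(n+2)^2+1.
\end{align}
\end{theorem}

The whole proof is contained in Sections \ref{sectionbisection} and \ref{sectionCF}.

\begin{remark*}
Chaika \cite{Chaika} first obtained a lower bound of the order in \eqref{AP1}, for $\epsilon=1/N$ with $N$ an integer. His proof is the closest earlier one, and it also avoids games. It shrinks intervals by a factor $N$ at each step, counts the gaps of all the intervening sizes, and applies the pigeonhole principle. The weights used below let us look at one gap per translate at a time. We do not close the logarithmic gap in \eqref{AP1}; see \cite{STY} for a recent account of progressions in $M_\epsilon$. We have not seen the lower bound of \eqref{AP2} recorded before.
\end{remark*}

We turn to Question \ref{q3}. Let $X$ be a complete metric space and $\cH$ a collection of closed subsets of $X$. Balls $B(x,s)$ and neighborhoods $\cN(H,r)=\{x: d(x,H)\leq r\}$ are closed. Let $\mu$ be a Borel measure concentrated on its support $J$. We assume that $\mu$ is \emph{Ahlfors $\delta$-regular} and \emph{absolutely $(\eta,\cH)$-decaying}, where $\delta,\eta>0$. These two conditions say that for some $C\geq1$ and $r_0>0$ we have, respectively,
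\begin{gather}
\label{regular}
C^{-1}s^\delta\leq\mu(B(x,s))\leq Cs^\delta,\\
\label{decay}
\mu\big(B(x,s)\cap\cN(H,r)\big)\leq C(r/s)^\eta s^\delta
\end{gather}
for all $x\in J$, $0<s\leq r_0$, $H\in\cH$, and $r>0$. The \emph{Ahlfors dimension} $\dim_A(S)$ is the supremum of those $\delta'$ for which $S$ contains the support of a nonzero Ahlfors $\delta'$-regular measure. It never exceeds the Hausdorff dimension.

The next statement is \cite[Theorem 5.5]{BFS}, from which that paper also derives its dimension bounds for badly approximable points. The rules of the game are recalled in Definition \ref{definitiongame}.

\begin{theorem}\label{theoremdim}
There are constants $K_1,K_2>1$, depending only on $C,\delta,\eta$, with the following property. Let $S\subset X$ be $(\alpha,\beta,c,\rho,\cH)$-potential winning, where $c<\eta$, $\beta\leq1/4$, $\rho\leq r_0$, and
\begin{equation}\label{hypothesis}
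\alpha^c\leq\frac{1-\beta^{\eta-c}}{K_2}.
\end{equation}
Then every ball $B_0$ with center in $J$ and radius at least $\rho$ satisfies
\[
\dim_A(S\cap J\cap B_0)\geq\delta-K_1\frac{\alpha^\eta}{|\log\beta|}>0.
\]
\end{theorem}

\begin{remark*}
The condition $\rho\leq r_0$ is implicit in \cite{BFS}, where \eqref{regular} and \eqref{decay} are applied to balls of radius $\rho$. Some such condition is necessary. For example, if $J=[0,1]\subset\R$, $\cH$ consists of the singletons, and $\alpha\rho\geq1$, then $\R\setminus J$ is winning.
\end{remark*}

\begin{remark*}
The proof in \cite{BFS} was made explicit on the line by Yavicoli \cite{Yavicoli}, and adapted to other settings in \cite{FY,HMS}. From it we keep the use of nets to organize Bob's moves, and the plan of building a Cantor set from balls of small potential. The potential itself is different. In \cite{BFS} it is a sum of powers of the thicknesses of the deleted sets that meet a ball. That sum has to be truncated, and four contributions are then estimated, according to whether a deleted set is old or new, and big or small. Our potential is a measure, so it is additive on disjoint balls and the induction step is the single inequality \eqref{step}.
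\end{remark*}

\section{A bisection lemma and its application}\label{sectionbisection}

\subsection{The lemma}
Consider an infinite rooted binary tree in which some vertices are \emph{marked}. Let $m_j(v)$ be the number of marked descendants exactly $j$ generations below the vertex $v$. In particular $m_0(v)=1$ if $v$ is marked.

\begin{lemma}\label{lemmatree}
Let $L\geq2$ be an integer. Suppose that $m_L(v)\leq2^L/(eL)$ for every $v$, and that $m_0,\ldots,m_{L-1}$ vanish at the root. Then some infinite branch starting at the root contains no marked vertex.
\end{lemma}

\begin{proof}
Let $\gamma=2-2/L$, so that $\gamma^{L-1}\geq2^{L-1}/e$, and give $v$ the weight
\[
w(v)=\sum_{j=0}^{L-1}\gamma^{-j}m_j(v).
\]
The root has weight $0$, and marked vertices have weight at least $1$. If $w(v)<1$, then the children $v',v''$ of $v$ satisfy
\[
w(v')+w(v'')\leq\gamma w(v)+\gamma^{1-L}m_L(v)<\gamma+\frac2L=2.
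\]
So the lighter child again has weight less than $1$, and we can continue forever.
\end{proof}

\begin{remark*}
This way of using weights goes back to Erd\H{o}s and Selfridge \cite{ES}, and the proof above is Miller's argument for avoiding forbidden words \cite{Miller}, written on a tree. The lemma can also be obtained by counting surviving vertices, as in Badziahin and Velani \cite[Theorem 3]{BV}. A related argument with the same logarithmic loss is due to Peres and Schlag \cite{PS}.
\end{remark*}

\subsection{Application to the middle-$\epsilon$ Cantor set}
Put $\lambda=(1-\epsilon)/2$. Stage $n\geq1$ of the construction of $M_\epsilon$ removes open intervals of length $\epsilon\lambda^{n-1}$, which we call \emph{$n$-gaps}. It leaves $2^n$ disjoint closed intervals of length $\lambda^n$, which we call \emph{$n$-intervals}. Any two $n$-gaps are separated by at least two $n$-intervals.

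\begin{lemma}\label{lemmapattern}
Let $L\geq2$ be an integer with $\epsilon\leq\lambda^{L+1}$. Then $M_\epsilon$ contains a translate of every set $T\subset[0,1/2]$ with $\#T\leq2^L/(2eL)$.
\end{lemma}

\begin{proof}
The intervals of the construction that lie in the $1$-interval $[0,\lambda]$ form a binary tree. For each $n\geq1$, mark an $(n+L)$-interval $I$ if $I+t$ meets an $n$-gap for some $t\in T$. All marked vertices are at least $L$ generations below the root.

Let $V$ be an $n$-interval and let $t\in T$. Then $V+t$ meets at most one $n$-gap $G$. Since $|G|=\epsilon\lambda^{n-1}\leq\lambda^{n+L}$, the interval $G-t$ meets at most two $(n+L)$-intervals. Hence $m_L(V)\leq2\#T\leq2^L/(eL)$.

Lemma \ref{lemmatree} now gives a branch of unmarked intervals, and these shrink to a point $x\in[0,\lambda]$. For each $t\in T$, the point $x+t$ lies in $[0,1]$ and in no gap. Thus $x+T\subset M_\epsilon$.
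\end{proof}

\begin{proof}[Proof of \eqref{AP1}]
Define $L$ by $\lambda^{L+2}<\epsilon\leq\lambda^{L+1}$. Since $\epsilon\leq1/100$, we have $2\leq L\leq\log_2(1/\epsilon)-1$ and
\[
2^{L+2}\epsilon>(1-\epsilon)^{L+2}\geq1-\epsilon\log_2(2/\epsilon)>0.92>e/3.
\]
Therefore $2^L/(2eL)\geq1/(24\epsilon\log_2(1/\epsilon))$. The lower bound follows by taking $T$ in Lemma \ref{lemmapattern} to be an arithmetic progression.

For the upper bound we argue as in \cite{BFS}. Given a progression in $M_\epsilon$ with $k\geq2$ terms and difference $t$, take the shortest interval $I$ of the construction, possibly $[0,1]$, that contains it. The progression jumps over the middle gap of $I$. So $t\geq\epsilon|I|\geq\epsilon(k-1)t$, that is, $k\leq1/\epsilon+1$.
\end{proof}

\section{Progressions with bounded partial quotients}\label{sectionCF}

Throughout this section $p\in\Z$ and $q\in\N$. We use three classical facts about an irrational $x=[0;a_1,a_2,\ldots]$ and its convergents $p_r/q_r$ (see \cite{Khinchin}):
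\begin{itemize}
\item[(a)] $\dfrac1{(a_{r+1}+2)q_r^2}<\left|x-\dfrac{p_r}{q_r}\right|<\dfrac1{a_{r+1}q_r^2}$ for all $r\geq0$.
\item[(b)] (Legendre) If $|x-p/q|<1/(2q^2)$, then $p/q$ equals a convergent.
\item[(c)] (Dirichlet) For every real $Q>1$ there are $p$ and $q\leq Q$ with $|x-p/q|\leq1/(qQ)$.
\end{itemize}

\begin{proof}[Proof of the lower bound in \eqref{AP2}]
Let $\xi=(\sqrt5-1)/2$. Recall that $|\xi-p/q|>1/(3q^2)$ for all $p,q$. Indeed, otherwise the nonzero integer
\[
p^2+pq-q^2=(p-q\xi)(p-q\xi+q\sqrt5)
\]
would have absolute value at most $1/9+\sqrt5/3<1$. Now let $k=\lfloor(n+1)/3\rfloor$, and consider the progression of irrationals
\[
\frac{\xi}k,\ \frac{\xi+1}k,\ \ldots,\ \frac{\xi+k-1}k
\]
in $(0,1)$. Its terms satisfy
\[
\left|\frac{\xi+i}k-\frac pq\right|=\frac1k\left|\xi-\frac{kp-iq}q\right|>\frac1{3kq^2}
\]
for all $p,q$. By (a), their partial quotients are less than $3k\leq n+1$, so they all lie in $F_n$.
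\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{AP2}]
Put $N=n+2$. By (a) and (b),
\begin{equation}\label{bad}
|y-p/q|>\frac1{Nq^2}\qquad\text{for all }y\in F_n\text{ and all }p,q.
\end{equation}
Suppose that $F_n$ contains a progression with $N^2+2$ terms and difference $t>0$. Some term $x$ has at least $N^2/2$ terms on each side. Since $t<1/N^2$, we may apply (c) to $x$ with $Q^2=2/(Nt)$. By \eqref{bad}, the resulting distance $\Delta=|x-p/q|$ satisfies
\[
\Delta^2\leq\frac1{q^2Q^2}<\frac{N\Delta}{Q^2},\qquad\text{so}\qquad\Delta<\frac{N^2t}2.
\]
Thus $p/q$ lies between the first and last terms. The term $y$ nearest to it satisfies
\[
|y-p/q|\leq\frac t2=\frac1{NQ^2}\leq\frac1{Nq^2},
\]
contradicting \eqref{bad}.
\end{proof}

Theorem \ref{theoremAP} is now proved. The rest of the paper concerns Theorem \ref{theoremdim}.

\section{The potential game and its obstacles}\label{sectiongame}

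The potential game comes from \cite[Appendix C]{FSU}. We use the version in \cite[\S4]{BFS}.

\begin{definition}\label{definitiongame}
Let $\alpha,\beta,c,\rho>0$. On turn $n=0,1,2,\ldots$, Bob picks a ball of radius $\rho_n$. He must have $\rho_0\geq\rho$, and each later ball must lie in the preceding one and satisfy $\rho_n\geq\beta\rho_{n-1}$. Alice answers with at most countably many pairs $(H_i,r_i)\in\cH\times(0,\infty)$ such that
\[
\sum_ir_i^c\leq(\alpha\rho_n)^c,
\]
and is said to \emph{delete} the sets $\cN(H_i,r_i)$. A set $S$ is \emph{$(\alpha,\beta,c,\rho,\cH)$-potential winning} if Alice has a strategy ensuring that, whenever $\rho_n\to0$, the common point of Bob's balls lies in $S$ or in a deleted set.
\end{definition}

There is also a version with $c=0$. We can disregard it, since \eqref{hypothesis} cannot hold in that case.

From now on $S$ is $(\alpha,\beta,c,\rho,\cH)$-potential winning, with $0<c<\eta$, $\beta\leq1/4$, and $\rho\leq r_0$. After shrinking $B_0$ we may assume that $B_0=B(x_0,\rho)$ with $x_0\in J$. Put
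\[
\rho_n=\beta^n\rho,\qquad J_0=J\cap B(x_0,\rho/2),
\]
and let $E_n$ be a maximal subset of $J_0$ whose points are more than $\rho_n/4$ apart. Then
\begin{equation}\label{count}
\#\big(E_n\cap B(x,2s)\big)\leq24^\delta C^2(s/\rho_n)^\delta\qquad\text{for }x\in J,\ s\geq\rho_n.
\end{equation}
Indeed, the balls of radius $\rho_n/8$ about these points are disjoint, and each has measure at least $C^{-1}(\rho_n/8)^\delta$. They lie in $B(x,3s)\cap B_0$, which has measure at most $C(3s)^\delta$. In particular each $E_n$ is finite.

The next lemma replaces Alice's strategy by a fixed list of obstacles. It is our only use of the game.

\begin{lemma}\label{lemmaobstacles}
For each $n\geq0$ and $y\in E_n$ there is a countable collection $\cA_n(y)\subset\cH\times(0,\infty)$ with
\begin{equation}\label{budget}
\sum_{(H,r)\in\cA_n(y)}r^c\leq(\alpha\rho_n)^c,
\end{equation}
such that every $x\in J_0\setminus S$ lies in $B(y,\rho_n/2)\cap\cN(H,r)$ for some $n\geq0$, $y\in E_n$, and $(H,r)\in\cA_n(y)$.
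\end{lemma}

\begin{proof}
Give each $y\in E_{n+1}$ a parent $y'\in E_n$ with $d(y,y')\leq\rho_n/4$. Since $\beta\leq1/4$,
\begin{equation}\label{nested}
B(y,\rho_{n+1})\subset B(y',\rho_n/2).
\end{equation}
So if $y\in E_n$ has the line of ancestors $y_0,\ldots,y_n=y$, then Bob may legally play $B(y_0,\rho_0),\ldots,B(y_n,\rho_n)$. Let $\cA_n(y)$ be the answer of Alice's winning strategy to the last of these moves.

Let $x\in J_0\setminus S$. The sets $\{y\in E_n:d(x,y)\leq\rho_n/2\}$ are finite and nonempty, and by \eqref{nested} the parent map sends each of them into the preceding one. K\H{o}nig's lemma gives an infinite line of descent $y_0,y_1,\ldots$ through these sets. If Bob plays the balls $B(y_n,\rho_n)$, their common point is $x$. Since $x\notin S$, it lies in a deleted set.
\end{proof}

\section{Dimension of potential winning sets}\label{sectiondim}

It is convenient to take the loss of dimension $\sigma$ as the parameter, and to choose its value only at the end.

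\begin{proposition}\label{propositiondim}
There is a constant $K\geq1$, depending only on $C,\delta,\eta$, such that if
\begin{equation}\label{sigma}
0<\sigma\leq\min(\delta,\eta-c)\qquad\text{and}\qquad\alpha^{\eta-\sigma}\leq\frac{1-\beta^\sigma}K,
\end{equation}
then $\dim_A(S\cap J\cap B_0)\geq\delta-\sigma$.
\end{proposition}

\begin{proof}
We record the obstacles of turn $n$ in the measure
\[
\nu_n=\sum_{y\in E_n}\ \sum_{(H,r)\in\cA_n(y)}r^{-\sigma}\,\mu|_{B(y,\rho_n)\cap\cN(H,2r)}.
\]
Every $r$ in \eqref{budget} is at most $\alpha\rho_n$, so \eqref{budget} remains true when $c$ is increased to $\eta-\sigma$. By \eqref{decay}, the terms belonging to a single $y$ therefore have total mass at most
\[
\sum_{(H,r)\in\cA_n(y)}r^{-\sigma}C(2r/\rho_n)^\eta\rho_n^\delta\leq2^\eta C\alpha^{\eta-\sigma}\rho_n^{\delta-\sigma}.
\]
Together with \eqref{count}, this gives
\begin{equation}\label{mass}
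\nu_n(B(x,s))\leq C_1\alpha^{\eta-\sigma}\rho_n^{-\sigma}s^\delta\qquad\text{for }x\in J,\ s\geq\rho_n,
\end{equation}
where $C_1=2^\eta24^\delta C^3$. Set
\[
\theta=\frac1{6\cdot12^\delta C^2},\qquad b=\theta^{1/\sigma},\qquad M=\lceil2b^{\sigma-\delta}\rceil,\qquad\kappa=\frac{C_1\alpha^{\eta-\sigma}}{\theta(1-\beta^\sigma)}.
\]
Since $\sigma\leq\delta$, we have $b\leq1/12$ and $M\leq3b^{\sigma-\delta}$. Give a ball $B=B(x,s)$, with $x\in J$ and $s\leq\rho$, the weight
\[
W(B)=\sum_{n\,:\,\rho_n>s}\nu_n(B),
\]
and call $B$ \emph{light} if $W(B)\leq\kappa s^{\delta-\sigma}$. The ball $B_0$ has weight $0$, so it is light.

\begin{claim}\label{claimlight}
If $B=B(x,s)$ is light, then $B(x,s/2)$ contains $M$ light balls of radius $bs$ whose centers are more than $3bs$ apart.
\end{claim}

\begin{proof}
Let $D$ be a maximal subset of $J\cap B(x,s/4)$ whose points are more than $3bs$ apart. The balls $B(z,3bs)$, $z\in D$, cover $J\cap B(x,s/4)$, so \eqref{regular} gives
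\[
\#D\geq C^{-2}(12b)^{-\delta}=6b^{\sigma-\delta}\geq2M.
\]
The balls $B(z,bs)$ are disjoint and lie in $B(x,s/2)$. Summing the geometric series in \eqref{mass} over those $n$ with $bs<\rho_n\leq s$, we get
\begin{equation}\label{step}
\sum_{z\in D}W(B(z,bs))\leq W(B)+\frac{C_1\alpha^{\eta-\sigma}s^\delta}{(bs)^\sigma(1-\beta^\sigma)}\leq2\kappa s^{\delta-\sigma}\leq M\kappa(bs)^{\delta-\sigma}.
\end{equation}
Hence at most $M$ of these balls fail to be light.
\end{proof}

Apply Claim \ref{claimlight} repeatedly, starting from $B_0$. After $j$ steps we have $M^j$ light balls of radius $b^j\rho$, any two of which are more than $b^j\rho$ apart. Since $X$ is complete and $J$ is closed, they define a Cantor set $F\subset J_0$. Equip $F$ with the probability measure that gives each ball of step $j$ mass $M^{-j}$. For $x\in F$, the ball $B(x,b^j\rho)$ meets only one ball of step $j$, and $B(x,2b^j\rho)$ contains that ball. So this measure is Ahlfors regular of dimension
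\[
\frac{\log M}{\log(1/b)}\geq\delta-\sigma.
\]

It remains to show that $F\subset S$. Take $K=4^\delta CC_1/\theta^2$, so that \eqref{sigma} gives $\alpha<1$ and $\kappa\leq\theta/(4^\delta C)$. Suppose that $x\in F\setminus S$, and let $n,y,H,r$ be given by Lemma \ref{lemmaobstacles}. Since $r\leq\alpha\rho_n<\rho_n$, some ball $B\ni x$ of the construction has radius $s\in(br/4,r/4]$. Every point of $B$ is within $r/2$ of $x$, so $B\subset B(y,\rho_n)\cap\cN(H,2r)$. As $s<\rho_n$, it follows that
\[
W(B)\geq\nu_n(B)\geq r^{-\sigma}\mu(B)\geq\frac{(s/r)^\sigma}Cs^{\delta-\sigma}>\frac\theta{4^\delta C}s^{\delta-\sigma}\geq\kappa s^{\delta-\sigma}.
\]
This contradicts the fact that $B$ is light.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremdim}]
Let $K_1=4K$. Choose $K_2>K_1\max(1,\eta/\delta)$ so large that $u^{-K_1u/\eta}\leq2$ whenever $0<u\leq1/K_2$. Put
\[
u=\alpha^\eta,\qquad\sigma=\frac{K_1u}{|\log\beta|}.
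\]
By \eqref{hypothesis} we have $\alpha<1$ and
\[
u\leq\alpha^c\leq\frac1{K_2}\min\big(1,(\eta-c)|\log\beta|\big).
\]
Hence $K_1u\leq1$ and $\sigma\leq(K_1/K_2)(\eta-c)<\min(\delta,\eta-c)$. Since $|\log\beta|\geq1$, we also have $\alpha^{-\sigma}\leq u^{-K_1u/\eta}\leq2$. Using $1-e^{-v}\geq v/2$ for $0\leq v\leq1$, we obtain
\[
1-\beta^\sigma=1-e^{-K_1u}\geq2Ku\geq K\alpha^{\eta-\sigma}.
\]
Thus \eqref{sigma} holds, and Proposition \ref{propositiondim} gives $\dim_A(S\cap J\cap B_0)\geq\delta-\sigma>0$.
\end{proof}

\end{document}
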